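# Equivariant multiplicities of cluster variables beyond flag minors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathfrak g$ be a simple Lie algebra of simply-laced type. The morphism $\overline D$ of Baumann–Kamnitzer–Knutson sends every flag minor of $\mathbb C[N]$ to the inverse of a product of roots, and Casbi conjectured that no other cluster variable has this property. We show that in every type $D$ and $E$ there are other cluster variables whose image is an integer $k\geq 2$ divided by a product of roots. In the positive direction, we prove the conjecture, in a stronger form, for all mutation sequences supported in a fully-commutative segment of a reduced word. We also settle Casbi's three conjectures on strongly homogeneous modules: two are true and one is false.

## 1. Introduction

Let $\mathfrak g$ be a simple Lie algebra of type $ADE$ and $N$ the corresponding maximal unipotent group. The ring $\mathbb C[N]$ is a cluster algebra. Each reduced expression $\mathbf i$ of the longest element $w_0$ of the Weyl group $W$ gives a *standard seed* $\mathcal S^{\mathbf i}$, whose variables are *flag minors* [GLS11, GLS13]. By Kang–Kashiwara–Kim–Oh [KKKO], all cluster monomials are classes of simple modules over quiver Hecke algebras.

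Baumann–Kamnitzer–Knutson [BKK] defined an algebra morphism
$$\overline D:\mathbb C[N]\longrightarrow \mathbb C(\alpha_1,\dots,\alpha_n)$$
which computes equivariant multiplicities of Mirković–Vilonen cycles. Casbi [C] observed that Nakada's colored hook formula [N] evaluates $\overline D$ on the strongly homogeneous modules of Kleshchev–Ram [KR]. He proved in types $A_n$ and $D_4$ that $\overline D$ sends every flag minor to the inverse of a product of positive roots. Casbi–Li [CL] extended this to all simply-laced types, using quantum affine algebras and a computer verification in type $E$. Casbi also proposed a converse.

**Conjecture** ([C, Conjecture 5.11]). *A cluster variable $x$ such that $\overline D(x)=\prod_{\beta\in\Phi_+}\beta^{-n_\beta}$, with all $n_\beta\in\mathbb Z_{\geq0}$, is a flag minor.*

Our first result shows that the existence of a product formula does not single out the flag minors.

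**Theorem 1.** *Let $i$ be a vertex of the Dynkin diagram, and let $k\ge2$ be at most the coefficient of $\alpha_i$ in the highest root. There is a cluster variable $R$ of $\mathbb C[N]$, which is not a flag minor, such that*
$$\overline D(R)=\frac{k}{\prod_{\beta\in\Phi_+}\beta^{\,n_\beta}},\qquad n_\beta\in\mathbb Z_{\ge0}.$$

Thus $k=2$ occurs in every type $D$ and $E$, and $k=2,\dots,6$ all occur in type $E_8$. In these types the Conjecture becomes false if it is read up to scalars. Any proof of it must use more than the zeros and poles of $\overline D(x)$.

Our second result shows that nothing of this kind happens in the absence of braid moves. Call a rational function a *root monomial* if it is a nonzero scalar times a Laurent monomial in the positive roots. For a position $j$ in a word, let $j_+$ be the next position carrying the same letter.

**Theorem 2.**

1. *Let $\mathbf i$ be a reduced expression of $w_0$, and let $[a,b]$ be an interval such that $s_{i_a}\cdots s_{i_b}$ is fully-commutative. Let $x$ be a cluster variable obtained from $\mathcal S^{\mathbf i}$ by any sequence of mutations at vertices $j$ with $a\le j<j_+\le b$. If $\overline D(x)$ is a root monomial, then $x$ belongs to $\mathcal S^{\mathbf i}$.*
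2. *Let $w\in W$ be fully-commutative and let $\varphi$ be a dual canonical basis element of $\mathbb C[N(w)]$. Then $\overline D(\varphi)$ is a root monomial if and only if $\varphi$ is a monomial in the flag minors of the standard seed of $\mathbb C[N(w)]$.*

This covers the big cells of all cominuscule flag varieties, whose cluster algebras are in general of infinite type. The proof also determines the exact denominator of $\overline D(\varphi)$.

Finally, we answer the questions of [C, Section 9]. The terminology is recalled in Section 6.

**Theorem 3.** *If $w\ne e$ is strict and dominant minuscule, the class of the homogeneous module $S(w)$ is a flag minor. Hence Conjectures 9.3 and 9.5 of* [C] *hold. Conjecture 9.2 of* [C] *fails in type $A_n$ for every $n\geq5$.*

These results fall short of deciding the Conjecture, with numerator exactly $1$, for all cluster variables in types $D$ and $E$. That question remains open.

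Section 2 fixes notation. In Section 3 we derive a Wronskian formula for $\overline D$, which also gives a short uniform proof of the theorem of Casbi and Casbi–Li. Theorems 1, 2 and 3 are proved in Sections 4, 5 and 6.

## 2. Unipotent minors and standard seeds

### 2.1. The morphism $\overline D$

Let $I$ be the vertex set of the Dynkin diagram, and write $i\sim j$ for adjacency. We normalize the invariant form by $(\alpha_i,\alpha_i)=2$. Let $\omega_i$ be the fundamental weights and $\rho=\sum_i\omega_i$. For $w\in W$ put $\Phi_+^w=\Phi_+\cap w\Phi_-$. A positive root $\beta$ lies in $\Phi_+^w$ if and only if $(\beta,w\rho)<0$.

To obtain the same words as in [C], we take the Lie algebra $\mathfrak n$ of $N$ to be generated by the Chevalley generators $f_i$. We identify $\mathbb C[N]$ with the graded dual of $U(\mathfrak n)$. For a word $\mathbf j=(j_1,\dots,j_d)$ put $(\varphi,\mathbf j)=\varphi(f_{j_1}\cdots f_{j_d})$. The character map
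$$\operatorname{ch}\varphi=\sum_{\mathbf j}(\varphi,\mathbf j)\,\mathbf j$$
is injective and sends products to shuffle products. By [BKK], the formula
$$\overline D(\varphi)=\sum_{\mathbf j}\frac{(\varphi,\mathbf j)}{\alpha_{j_1}(\alpha_{j_1}+\alpha_{j_2})\cdots(\alpha_{j_1}+\cdots+\alpha_{j_d})} \tag{2.1}$$
defines an algebra morphism. We say that $\varphi$ has weight $\nu$ if $\alpha_{j_1}+\cdots+\alpha_{j_d}=\nu$ for all words in $\operatorname{ch}\varphi$. In that case $\overline D(\varphi)$ is homogeneous of degree $-\operatorname{ht}\nu$.

### 2.2. Minors

Let $\lambda$ be dominant and $\mu,\eta\in W\lambda$. Let $v_\mu,v_\eta$ be the normalized extremal vectors of the simple module of highest weight $\lambda$. The contravariant form defines the unipotent minor
$$D(\mu,\eta):u\longmapsto\langle v_\mu,uv_\eta\rangle ,$$
which has weight $\eta-\mu$. For $\gamma\in W\omega_i$ put $\Delta_\gamma=D(\gamma,\omega_i)$. Then $\Delta_{\omega_i}=1$, and the other $\Delta_\gamma$ are the flag minors. One has
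$$D(w\lambda,\lambda)=\prod_i\Delta_{w\omega_i}^{(\lambda,\alpha_i)}. \tag{2.2}$$

We use one case of the identity of Fomin–Zelevinsky [FZ99, Theorem 1.17]. If $\ell(us_i)>\ell(u)$, then
$$\Delta_{u\omega_i}\,D(us_i\omega_i,s_i\omega_i)-\Delta_{us_i\omega_i}\,D(u\omega_i,s_i\omega_i)=\prod_{j\sim i}\Delta_{u\omega_j}. \tag{2.3}$$

### 2.3. Standard seeds

Let $\mathbf i=(i_1,\dots,i_\ell)$ be a reduced expression of $w$. Put
$$w_k=s_{i_1}\cdots s_{i_k},\qquad \beta_k=w_{k-1}\alpha_{i_k},\qquad \gamma_k=w_k\omega_{i_k},\qquad x_k=\Delta_{\gamma_k}.$$
Then $\Phi_+^w=\{\beta_1,\dots,\beta_\ell\}$, and the $x_k$ are the variables of the standard seed of $\mathbb C[N(w)]\subset\mathbb C[N]$. The exchangeable vertices are those with $j_+\le\ell$. For such a vertex, $\hat y_j$ denotes the ratio of the two monomials in the exchange relation.

We will need the following known facts.

* **(F1)** If $a<b$ and $i_a=i_b$, then $D(\gamma_b,\gamma_a)$ is a cluster variable ([GLS11, Section 13], [GLS13]).
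* **(F2)** A cluster variable obtained by mutating only at vertices of a set $S$ is a Laurent monomial in the $x_k$ times a polynomial in the $\hat y_j$, $j\in S$ [FZ07]. This polynomial has nonnegative coefficients [LS].
* **(F3)** Cluster variables are irreducible in the polynomial ring $\mathbb C[N]$ [GLSf].
* **(F4)** Every dual canonical basis element of $\mathbb C[N(w)]$ is a Laurent polynomial in the $x_k$ with nonnegative coefficients, and the monomials in the $x_k$ belong to this basis [KKKO, KK].

## 3. A Wronskian formula

**Lemma 3.1.** *For every $\gamma\in W\omega_i$ one has*
$$\overline D\big(D(\gamma,s_i\omega_i)\big)=(\omega_i-\gamma)\,\overline D(\Delta_\gamma).$$

*Proof.* Both sides vanish if $\gamma=\omega_i$, so assume $\gamma\neq\omega_i$. We have $f_jv_{\omega_i}=\delta_{ij}v_{s_i\omega_i}$. Hence every word of $\Delta_\gamma$ ends with $i$, and deleting this last letter gives the character of $D(\gamma,s_i\omega_i)$. The deletion removes the last factor from each denominator in (2.1), and this factor is the weight $\omega_i-\gamma$. ∎

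Applying $\overline D$ to (2.3) and using $u\omega_i-us_i\omega_i=u\alpha_i$, we obtain
$$(u\alpha_i)\;\overline D(\Delta_{u\omega_i})\,\overline D(\Delta_{us_i\omega_i})=\prod_{j\sim i}\overline D(\Delta_{u\omega_j}). \tag{3.1}$$
This is Property (B) of [C]. Reading (2.3) as a Wronskian equation is familiar from the work of Mukhin–Varchenko [MV]. We recover the theorem of [C, CL] in closed form.

**Proposition 3.2.** *For every $\gamma\in W\omega_i$,*
$$\overline D(\Delta_\gamma)=\prod_{\beta\in\Phi_+,\ (\beta,\gamma)<0}\beta^{(\beta,\gamma)}.$$

*Proof.* For $u\in W$ and any integral weight $\lambda$, put
$$P(u,\lambda)=\prod_{\beta\in\Phi_+^u}\beta^{(\beta,u\lambda)}.$$
This is multiplicative in $\lambda$. For $\beta\in\Phi_+$, the number $(\beta,u\omega_j)$ is nonpositive if $\beta\in\Phi_+^u$ and nonnegative otherwise. It therefore suffices to prove that $\overline D(\Delta_{u\omega_j})=P(u,\omega_j)$ for all $j$.

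We argue by induction on $\ell(u)$, the case $u=e$ being trivial. Suppose that $\ell(us_i)>\ell(u)$, so that $\Phi_+^{us_i}=\Phi_+^u\sqcup\{u\alpha_i\}$. For $j\ne i$, neither side changes when $u$ is replaced by $us_i$. Since $s_i\omega_i=-\omega_i+\sum_{j\sim i}\omega_j$, equation (3.1) gives
$$\overline D(\Delta_{us_i\omega_i})=(u\alpha_i)^{-1}P(u,s_i\omega_i)=P(us_i,\omega_i).\qquad∎$$

As noted in [C, Lemma 6.3 and Remark 6.4], dividing the instances of (3.1) at the positions $j$ and $j_+$ gives
$$\overline D(\hat y_j)=\beta_j/\beta_{j_+}. \tag{3.2}$$
The opposite convention for $\hat y_j$ inverts this ratio, which makes no difference below.

## 4. Hook formulas that do not come from flag minors

We determine which of the minors $D(\gamma,s_i\omega_i)$ have a product formula.

**Proposition 4.1.** *Let $\gamma\in W\omega_i\setminus\{\omega_i\}$ and $R=D(\gamma,s_i\omega_i)$. Then $\overline D(R)$ is a root monomial if and only if $\gamma=s_\beta\omega_i$ for some positive root $\beta$. In that case put $k=(\omega_i,\beta)$.*

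1. *$\overline D(R)$ equals $k$ divided by a product of positive roots.*
2. *If $k=1$, then $R$ is a product of flag minors.*
3. *If $k\ge2$, then $R$ is not a product of flag minors.*
4. *If $k\ge2$ and $(\beta,\alpha_i)=1$, then $R$ is a cluster variable.*

*Proof.* By Lemma 3.1 and Proposition 3.2, $\overline D(R)$ is a root monomial exactly when $\omega_i-\gamma=c\beta$ for a positive root $\beta$ and a nonzero scalar $c$. The equality $(\gamma,\gamma)=(\omega_i,\omega_i)$ then forces $c=(\omega_i,\beta)$, that is, $\gamma=s_\beta\omega_i$.

(1) We have $\overline D(R)=k\beta\,\overline D(\Delta_\gamma)$. Since $(\beta,\gamma)=-k<0$, the factor $\beta$ cancels against the denominator given by Proposition 3.2.

(2) Among the roots in which $\alpha_i$ has coefficient $1$, any root other than $\alpha_i$ can be lowered by some $s_j$ with $j\ne i$. Indeed, such a root $\delta$ satisfies $(\delta,\alpha_i)\le1$ and $(\delta,\delta)=2$, so $(\delta,\alpha_j)>0$ for some $j\ne i$. Hence $\beta=u\alpha_i$, where $u$ is a product of reflections $s_j$ with $j\neq i$. Then
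$$u\omega_i=\omega_i,\qquad us_i\omega_i=\gamma,\qquad D(u\omega_i,s_i\omega_i)=0,$$
and (2.3) reads $R=\prod_{j\sim i}\Delta_{u\omega_j}$.

(3) Distinct positive roots are not proportional. By unique factorization, $k$ divided by a product of positive roots cannot equal the inverse of such a product. We conclude by Proposition 3.2.

(4) Let $v$ be the shortest element with $v\omega_i=\gamma$. Every reduced expression of $v$ ends with $i$. Since $(\alpha_i,\gamma)=1-k<0$, one of them also begins with $i$. Moreover $v\ne s_i$, because $k\geq2$. Extend this expression to a reduced expression of $w_0$. Then $\gamma_1=s_i\omega_i$ and $\gamma_{\ell(v)}=\gamma$, so (F1) applies. ∎

*Proof of Theorem 1.* The highest root is reached from a simple root by adding simple roots one at a time, so some root has coefficient $k$ at $\alpha_i$. Choose such a root $\beta$ of minimal height. Then $(\beta,\alpha_j)\le0$ for $j\ne i$, whence $(\beta,\alpha_i)>0$. As $\beta\ne\alpha_i$, we get $(\beta,\alpha_i)=1$. Proposition 4.1 now applies to $R=D(s_\beta\omega_i,s_i\omega_i)$. ∎

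**Example 4.2.** Take type $D_4$ with trivalent vertex $3$, and let $\theta=\alpha_1+\alpha_2+2\alpha_3+\alpha_4=\omega_3$. The cluster variable $R=D(-\theta,\theta-\alpha_3)$ satisfies
$$\overline D(R)=\frac{2}{\theta\prod_{J\subset\{1,2,4\}}\big(\alpha_3+\sum_{j\in J}\alpha_j\big)}.$$
Setting all $\alpha_j=1$ shows that the corresponding simple module has dimension $2\cdot9!/4320=168$. This agrees with the character of $\Delta_{-\theta}$ computed in [C, Proposition 8.2], which has $168$ terms counted with multiplicity.

## 5. Fully-commutative segments

An element of $W$ is *fully-commutative* if no reduced expression of it has a consecutive subword $(i,j,i)$ with $i\sim j$. We use the following theorem of Fan [F]: deleting any one letter from a reduced expression of such an element leaves a reduced expression.

The proof of Theorem 2 rests on a positivity argument. For such an element, every root hyperplane meets the region where a positive Laurent polynomial in the $\beta_k$ cannot have cancellations.

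The next lemma is a case of Dyer's description of the extreme rays of an inversion cone (see [DH]). We include a proof.

**Lemma 5.1.** *Let $w$ be fully-commutative, with $\Phi_+^w=\{\beta_1,\dots,\beta_\ell\}$. For each $k$ there is a real weight $h_k$ such that $(\beta_k,h_k)=0$ and $(\beta_l,h_k)>0$ for all $l\ne k$.*

*Proof.* The $\beta_l$ span a pointed polyhedral cone and are pairwise non-proportional. So it suffices to show that $\beta_k$ is not a nonnegative combination of the others. Suppose that $\beta_k=A+B$, where $A$ and $B$ are nonnegative combinations of the $\beta_l$ with $l<k$ and with $l>k$ respectively.

Put $s=s_{\beta_k}$ and $w'=sw$. By Fan's theorem, deleting the $k$th letter gives a reduced expression of $w'$. Hence
$$\Phi_+^{w'}=\{\beta_1,\dots,\beta_{k-1},s\beta_{k+1},\dots,s\beta_\ell\}.$$
The vector $A+sB$ is a nontrivial nonnegative combination of these roots. It therefore pairs positively with $\rho$ and negatively with $w'\rho$.

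On the other hand, $A+sB=\beta_k+(sB-B)=t\beta_k$ for some real number $t$. Pairing with $\rho$ gives $t>0$, and so $(\beta_k,w'\rho)<0$. This contradicts $(\beta_k,w'\rho)=-(\beta_k,w\rho)>0$. ∎

**Proposition 5.2.** *Keep the notation of Lemma 5.1. Let $H\ne0$ be a Laurent polynomial in $t_1,\dots,t_\ell$ with nonnegative real coefficients, homogeneous of degree $d$. Let $m_k$ be the least exponent of $t_k$ in $H$. Then*
$$H(\beta_1,\dots,\beta_\ell)=Q\cdot\prod_k\beta_k^{m_k},$$
*where $Q$ is a homogeneous polynomial of degree $d-\sum_km_k$ which is not divisible by any root. In particular, $H(\beta_1,\dots,\beta_\ell)$ is a root monomial only if $H$ has a single term.*

*Proof.* Put $\widetilde H=H\prod_k t_k^{-m_k}$ and $Q=\widetilde H(\beta_1,\dots,\beta_\ell)$. We regard $Q$ as a function on the real weight space. Since $\widetilde H$ is a nonzero polynomial with nonnegative coefficients, $Q$ is positive on the convex cone
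$$\mathcal K=\{h:\ (\beta_l,h)>0\text{ for all }l\}.$$
This cone contains both $\rho$ and $-w\rho$. In particular $Q\ne0$, and its degree is as stated.

Let $\delta$ be a positive root. If $\delta\notin\Phi_+^w$, then $\delta$ is positive at $\rho$ and negative at $-w\rho$. So it vanishes at a point of $\mathcal K$, and cannot divide $Q$.

If $\delta=\beta_k$, we use that some term of $\widetilde H$ does not involve $t_k$. This term is positive at the point $h_k$ of Lemma 5.1, and all other terms are nonnegative there. Thus $Q(h_k)>0$, and again $\delta$ does not divide $Q$.

Finally, if $H(\beta_1,\dots,\beta_\ell)$ is a root monomial, then $Q$ must be constant. The homogeneous polynomial $\widetilde H$ then has degree zero, so $H$ has a single term. ∎

*Proof of Theorem 2.* (1) By (F2), we can write $x=\mathbf x^g F(\hat y_j)$, where $\mathbf x^g$ is a Laurent monomial in the variables of $\mathcal S^{\mathbf i}$. Here $F$ has nonnegative coefficients and involves only the indices $j$ with $a\le j<j_+\le b$. Put
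$$H(t_a,\dots,t_b)=F(t_j/t_{j_+}).$$
The ratios $t_j/t_{j_+}$ are multiplicatively independent. So $H$ is homogeneous of degree zero and has as many terms as $F$.

Suppose that $\overline D(x)$ is a root monomial. By Proposition 3.2 and (3.2), so is $H(\beta_a,\dots,\beta_b)$. The element $w_{a-1}^{-1}$ preserves root monomials, and it sends $\beta_a,\dots,\beta_b$ to the inversions of the fully-commutative element $s_{i_a}\cdots s_{i_b}$. By Proposition 5.2, $H$ has a single term.

Hence $x$ is a scalar multiple of a Laurent monomial in the $x_k$. By (F3) and unique factorization, it is proportional to one of the $x_k$. Both lie in the dual canonical basis, so they are equal.

(2) One implication is Proposition 3.2. For the other, use (F4) to write $\varphi$ as a Laurent polynomial in $x_1,\dots,x_\ell$ with nonnegative coefficients. All its terms have the weight $\nu$ of $\varphi$. Let $H$ be obtained by the substitution
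$$x_k\longmapsto\prod_{l\le k}t_l^{(\beta_l,\gamma_k)}.$$
This substitution is triangular with diagonal exponents $-1$, so it is injective on Laurent monomials. By Proposition 3.2, we have $\overline D(\varphi)=H(\beta_1,\dots,\beta_\ell)$, and $H$ is homogeneous of degree $-\operatorname{ht}\nu$.

If $\overline D(\varphi)$ is a root monomial, Proposition 5.2 shows that $\varphi$ has a single Laurent term. Its exponents are nonnegative by (F3), and its coefficient is $1$ by (F4). ∎

**Remark 5.3.** In part (2), Proposition 5.2 gives $\overline D(\varphi)$ in lowest terms for every $\varphi$. Its order along $\beta_k=0$ is exactly $m_k$, and its order along every other root hyperplane is zero. Example 4.2 shows that full commutativity cannot be dropped from either part of Theorem 2.

## 6. Homogeneous modules

To a fully-commutative element $w$, Kleshchev–Ram [KR] attach a simple module $S(w)$ whose character is the sum of the reduced expressions of $w$.

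For a dominant weight $\lambda$, the element $w$ is *$\lambda$-minuscule* if
$$(\alpha_{j_k},s_{j_{k+1}}\cdots s_{j_d}\lambda)=1$$
for every reduced expression $(j_1,\dots,j_d)$ of $w$ and every $k$. It is *dominant minuscule* if this holds for some dominant $\lambda$. Such elements are fully-commutative [S].

Following [C, Definition 9.1], $w$ is *strict* if no reduced expression of it is a concatenation $\mathbf j\mathbf k$ of nonempty words such that $(\alpha_p,\alpha_q)=0$ for all letters $p$ of $\mathbf j$ and $q$ of $\mathbf k$.

**Proposition 6.1.** *If $w\ne e$ is strict and $\lambda$-minuscule, then $[S(w)]$ is a flag minor.*

*Proof.* We first check that $[S(w)]=D(w\lambda,\lambda)$, by the usual computation with extremal vectors. The vector $e_jv_{w\lambda}$ vanishes unless $(\alpha_j,w\lambda)<0$, and this inequality implies $\ell(s_jw)<\ell(w)$. Conversely, suppose that $\ell(s_jw)<\ell(w)$. Then $(\alpha_j,w\lambda)=-1$, so $e_jv_{w\lambda}=v_{s_jw\lambda}$, and $s_jw$ is again $\lambda$-minuscule. By induction, the character of $D(w\lambda,\lambda)$ is the sum of the reduced expressions of $w$.

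By (2.2), $[S(w)]$ is therefore a product of flag minors. Suppose that there are at least two factors. Then $[S(w)]=\varphi\psi$, where $\varphi$ and $\psi$ are nonconstant and have nonnegative characters. Choose a word $\mathbf j$ of $\varphi$ and a word $\mathbf k$ of $\psi$. All shuffles of $\mathbf j$ and $\mathbf k$ are reduced expressions of $w$.

Let $p$ be a letter of $\mathbf j$ and $q$ a letter of $\mathbf k$. There are two shuffles in which these letters are adjacent and which differ only by their exchange. It follows that $p\ne q$ and $s_ps_q=s_qs_p$, that is, $(\alpha_p,\alpha_q)=0$. The expression $\mathbf j\mathbf k$ then contradicts strictness. ∎

This is Conjecture 9.3 of [C]. By [C, Lemma 9.6] it implies Conjecture 9.5, which says that the prime strongly homogeneous modules are exactly the $S(w)$ with $w$ strict and dominant minuscule.

A total order $<$ on $I$ orders the positive roots lexicographically by their good Lyndon words. This defines a reduced expression $\mathbf i_<$ of $w_0$. Conjecture 9.2 of [C] predicts that in type $A$ every class $[S(w)]$ as in Proposition 6.1 occurs in one of the seeds $\mathcal S^{\mathbf i_<}$.

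**Proposition 6.2.** *In type $A_n$ with $n\ge5$, the element $w=s_2s_4s_3$ is strict and $\omega_3$-minuscule, but $[S(w)]$ belongs to no seed $\mathcal S^{\mathbf i_<}$.*

*Proof.* The first assertion is immediate. We have $[S(w)]=\Delta_\gamma$, where $\gamma=w\omega_3=\varepsilon_1+\varepsilon_3+\varepsilon_5$. With $\theta=\varepsilon_1-\varepsilon_{n+1}$, one finds
$$(\alpha_2,\gamma)=(\alpha_4,\gamma)=-1,\qquad(\theta,\gamma)=1.$$

Suppose that $\Delta_\gamma$ is the variable $x_k$ of $\mathcal S^{\mathbf i_<}$. Comparing last letters and weights gives $i_k=3$ and $\gamma=w_k\omega_3$. Hence $\alpha_2$ and $\alpha_4$ lie in $\Phi_+^{w_k}$, whereas $\theta$ does not. So both simple roots precede $\theta$.

Let $p$ be the least letter for $<$. A Lyndon word begins with its least letter, so the roots whose support contains $p$ precede all other roots. The support of $\theta$ contains $p$. Therefore the supports of $\alpha_2$ and $\alpha_4$ both contain $p$, which is impossible. ∎

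This completes the proof of Theorem 3.
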